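# Sharp exceptional sets for slices through typical points, and the dimension of $s$-Nikodým sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n=k+m$ and $m<t\le n$, and let $K\subset\mathbb R^n$ be compact. We prove that for $\mathcal H^t$ almost every $x\in K$, the $k$-planes through $x$ that meet $K$ in dimension less than $t-m$ form a family of dimension at most $km+m-t$. The bound is sharp for every $t<n$. The planar case answers a question of Dąbrowski, Goering and Orponen. As a consequence we find the largest dimension of an $s$-Nikodým set in every dimension and codimension. We also answer a question of Mattila and Orponen on radial slices in its original endpoint form.

## 1. Introduction

Throughout, $k,m\ge1$, $n=k+m$, $m<t\le n$, and
$$s_0:=km+m-t .$$
For lines in the plane, $s_0=2-t$.

Let $\mathbb G$ be the Grassmannian of $k$-dimensional subspaces of $\mathbb R^n$, with invariant probability measure $\gamma_{n,k}$. Let $\mathbb A$ be the space of affine $k$-planes. In their usual metrics these spaces have dimensions $km$ and $km+m$. We write $\dim$ for Hausdorff dimension and $P(\delta)$ for the $\delta$-neighbourhood of $P$.

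A finite Borel measure $\mu$ is *$(t,H)$-Frostman* if $\mu(Q)\le H\ell(Q)^t$ for all dyadic cubes of side $\ell(Q)\le1$. It is *$t$-Frostman* if this holds for some $H$. A Borel set $K$ is an *$s$-Nikodým set* for $k$-planes if
$$\dim\{V\in\mathbb G:K\cap(x+V)=\{x\}\}\ge s\quad\text{for every }x\in K.$$

### 1.1. Previous results

Suppose $K$ is $\mathcal H^t$ measurable with $0<\mathcal H^t(K)<\infty$. Marstrand [Mar] and Mattila [Mat1] proved that $\dim K\cap(x+V)=t-m$ for $\mathcal H^t\times\gamma_{n,k}$ almost all $(x,V)\in K\times\mathbb G$. Three kinds of exceptional set have been studied.

*Parallel planes.* Orponen [O1] showed that for $V$ outside a set of dimension at most $s_0$, positively many translates of $V$ meet $K$ in dimension $t-m$. See [GPPP] for recent slicing theorems for nonlinear maps.

*Directions through a typical point.* Here the exceptional directions depend on the point. For compact $K\subset\mathbb R^2$, Dąbrowski, Goering and Orponen [DGO] proved that for $\mathcal H^t$ almost all $x\in K$, every line through $x$ outside a family of dimension at most $2-t$ contains **a second point** of $K$. Hence planar $s$-Nikodým sets have dimension at most $2-s$. They asked whether a second point can be improved to **a set of dimension $t-1$** [DGO, Question 1]. Cohen, Pohoata and Zakharov [CPZ, Theorem 1.5] independently proved a related discretised incidence lower bound in the plane.

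*Exceptional centres.* Mattila and Orponen [MO] proved that the set
$$Z(K):=\{x\in\mathbb R^n:\gamma_{n,k}\{V:\dim K\cap(x+V)=t-m\}=0\}$$
has dimension at most $m$. They asked whether the bound is $2-t$ in the plane [MO, Question 1.4]. Orponen [O2] obtained the planar bound $2-t$ for slices of dimension at least $t-1$ under the hypothesis $\dim K>t$. He left the endpoint case $\mathcal H^t(K)>0$ open.

### 1.2. New results

**Theorem 1.1.**

(i) If $K\subset\mathbb R^n$ is compact, then for $\mathcal H^t$ almost all $x\in K$,
$$\dim\{V\in\mathbb G:\dim K\cap(x+V)<t-m\}\le s_0 .$$

(ii) If $K$ is $\mathcal H^t$ measurable and $\mathcal H^t(K)<\infty$, then for $\mathcal H^t$ almost all $x\in K$,
$$\dim\{V\in\mathbb G:\dim K\cap(x+V)\ne t-m\}\le s_0 .$$

For $n=2$, part (i) answers [DGO, Question 1] and contains the main theorems of [DGO].

**Theorem 1.2.** There are compact sets $K\subset\mathbb R^n$ and $E\subset\mathbb G$ with $\dim K=t$ and $\dim E=s_0$ such that every translate of every $V\in E$ meets $K$ in at most one point. If $t<n$, one can take $0<\mathcal H^t(K)<\infty$.

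**Corollary 1.3.** For $0\le s\le km$, the largest dimension of an $s$-Nikodým set for $k$-planes in $\mathbb R^n$ is exactly $\min\{n,\,km+m-s\}$.

The paper [DGO] mentions work in progress by others on planar sharpness. I have not seen that work, and I claim no priority for the planar case of Theorem 1.2.

Theorem 1.1 rests on the next two theorems. The first says that slices have the right dimension unless they vanish. The second says that slices through typical points do not vanish.

**Theorem 1.4.** Let $\mu$ be a compactly supported $t$-Frostman measure on $\mathbb R^n$. There is a Borel set $\mathcal E\subset\mathbb A$ with $\dim\mathcal E\le s_0+m$ such that the following holds for $P\notin\mathcal E$. The measures $\delta^{-m}\mu|_{P(\delta)}$ have bounded mass, and each of their weak limit points as $\delta\to0$ vanishes on all sets of dimension less than $t-m$. In particular, for $P\notin\mathcal E$,
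$$\limsup_{\delta\to0}\delta^{-m}\mu(P(\delta))>0\quad\Longrightarrow\quad\dim(P\cap\operatorname{spt}\mu)\ge t-m .$$

**Theorem 1.5.** For $s>s_0$ there are $c,C>0$, depending only on $n,s,t$, with the following property. Let $\mu$ be a $(t,H)$-Frostman probability measure on $[0,1)^n$. For $\Lambda\ge1$ put
$$\mathcal P_\Lambda:=\{P\in\mathbb A:\ \Lambda^{-1}\delta^m\le\mu(P(\delta))\le\Lambda\delta^m\text{ for all }0<\delta\le1\}.$$
Then the following upper integral satisfies
$$\int^*\mathcal H^s_\infty\big(\{V:x+V\notin\mathcal P_\Lambda\}\big)\,d\mu(x)\le CH\Lambda^{-c}.$$

For example, let $\sigma_x$ be a measurable family of probability measures on $\mathbb G$ with $\sigma_x(B(V,r))\le Hr^s$. Taking $\Lambda$ to be a large multiple of a power of $H$ gives
$$\iint\mu\big((x+V)(\delta)\big)\,d\sigma_x(V)\,d\mu(x)\ge c'H^{-C'}\delta^m,\qquad 0<\delta\le1 .$$
This extends the measure form of [CPZ, Theorem 1.5] to all $n$ and $k$, with polynomial dependence on $H$.

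Theorem 1.4 also answers [MO, Question 1.4].

**Corollary 1.6.** If $K$ is $\mathcal H^t$ measurable and $0<\mathcal H^t(K)<\infty$, then $\dim Z(K)\le 2m-t$ when $t\le2m$, and $Z(K)=\emptyset$ when $t>2m$.

### 1.3. Method

The only Fourier input is the classical $L^2$ smoothing of the $k$-plane transform and its adjoint (compare [Ob]). It is used in the spirit of the high–low method [GSW]. The anisotropic rescaling of point–line pairs is prominent in [CPZ]. The plan of proving an initial estimate in a well-chosen cube and propagating it to small scales comes from [DGO] and [CPZ]. The lattice arithmetic behind Theorem 1.2 is that of the example in [MO].

There are two main new steps.

- In Section 3 we show that if many planes carry over-concentrated slices, then the dual slices are over-concentrated by a larger power. Iterating between points and planes rules this out.
- In Section 5 we replace the "tightness" of [DGO] by a product estimate over scales. It is strong enough for a union bound over all directions.

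We freely use standard facts from [Mat2], and Frostman's lemma for analytic sets [BP, Appendix B].

## 2. Coordinates and a Fourier estimate

We use the maximum norm $|\cdot|$. The family of half-open dyadic cubes of side $2^{-j}$ is $\mathcal D_j$, and $\|\mu\|$ is the mass of $\mu$. For $Q\in\mathcal D_i$ with lower corner $x_Q$, put $T_Qx=2^i(x-x_Q)$.

After a permutation of coordinates, each $V\in\mathbb G$ is the graph of a matrix $a\in\mathbb I:=[-1,1]^{m\times k}$. To see this, choose a largest $k\times k$ minor of a basis matrix and use Cramer's rule. We may therefore work in one of finitely many charts.

For $x=(u,v)\in\mathbb R^k\times\mathbb R^m$ and $y=(a,b)\in\mathbb R^{m\times k}\times\mathbb R^m$, put
$$\Phi(x,y)=v+b-au,\qquad P_y=\{x:\Phi(x,y)=0\}.$$
The map $y\mapsto P_y$ is bi-Lipschitz on bounded sets. For $a\in\mathbb I$ we have $\operatorname{dist}(x,P_y)\sim|\Phi(x,y)|$.

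We need to exchange points and planes, so in this section and the next we use a symmetric setting:
$$X=\mathbb R^p\times\mathbb R^m,\qquad Y=\mathbb R^q\times\mathbb R^m,\qquad\Phi((u,v),(a,b))=v+b-B(u,a),$$
where $B$ is bilinear. Define $A_\xi$ by $\xi\cdot B(u,a)=u\cdot A_\xi a$. We assume:

> For $\xi\ne0$, the matrix $A_\xi$ has exactly $k$ nonzero singular values, all equal to the Euclidean length of $\xi$.

This holds for $B(u,a)=au$, where $A_\xi a=a^{T}\xi$. Exchanging $X$ and $Y$ transposes $A_\xi$, so it preserves the assumption.

Fix a large integer $R$. Measures on $X$ and $Y$ are carried by $[-R,R)^{p+m}$ and $[-R,R)^{q+m}$. Put $Y_R=[-R,R)^q\times\mathbb R^m$. Implicit constants may depend on $R$, the dimensions and the fixed exponents.

For a function $g$ on $\mathbb R^m$, write $g_j(z)=2^{jm}g(2^jz)$. Fix a smooth $\phi$ with $\mathbf 1_{\{|z|\le1\}}\le\phi\le\mathbf 1_{\{|z|\le2\}}$. For $j\ge0$ define
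$$F_j^\mu(y)=\int\phi_j(\Phi(x,y))\,d\mu(x),\qquad\mu[y,\delta]=\mu\{x:|\Phi(x,y)|\le\delta\},$$
and put $F^\mu_{-1}=0$. Thus
$$2^{jm}\mu[y,2^{-j}]\le F^\mu_j(y)\le2^{jm}\mu[y,2^{1-j}].\tag{2.1}$$

**Lemma 2.1.** Let $\mu$ be $(p+m-\gamma,H)$-Frostman on $X$, with $0\le\gamma<k$. There are functions $d_j=d_j^\mu:Y_R\to[0,\infty)$, $j\ge0$, with $d_j$ constant on each cube of $\mathcal D_j$, such that:

(a) $\int_{Y_R}d_j^2\lesssim H\|\mu\|\,2^{-j(k-\gamma)}$;

(b) $d_j(y)\lesssim2^{jm}\mu[y,C2^{-j}]$;

(c) $|F_j^\mu-F_{j-1}^\mu|\lesssim\sum_{l\le j}2^{l-j}d_l$, and consequently $F_j^\mu\lesssim\sum_{l\le j}d_l$.

*Proof.* Choose $\chi\in C_c^\infty(\mathbb R^m)$ with $\hat\chi(\xi)=1+O(|\xi|^k)$. Put
$$\psi=\phi-\phi_{-1},\qquad\omega=\chi-\chi_{-1},\qquad\zeta=\psi-\psi*\chi .$$
Then $\int\psi=0$, both $\hat\omega$ and $\hat\zeta$ are $O(|\xi|^k)$, and
$$\phi_j-\phi_{j-1}=\zeta_j+\psi_j*\chi+\sum_{l=1}^j\psi_j*\omega_l,\qquad j\ge1.\tag{2.2}$$

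Write $\mathcal Rg(y)=\int g(\Phi(x,y))\,d\mu(x)$. For $S\in\mathcal D_j$, let $S^*$ be its $4\cdot2^{-j}$-neighbourhood. Define
$$d_0(S)=\sup_{S^*}\big(|\mathcal R\phi|+|\nabla_b\mathcal R\chi|\big),\qquad d_j(S)=\sup_{S^*}\big(|\mathcal R\zeta_j|+2^{-j}|\nabla_b\mathcal R\omega_j|\big)\quad(j\ge1).$$
The kernels have compact support, and $\Phi(x,\cdot)$ is uniformly Lipschitz for $x\in\operatorname{spt}\mu$. This gives (b).

Next,
$$\mathcal R(\psi_j*g)(a,b)=\int\psi_j(z)\,[\mathcal Rg(a,b-z)-\mathcal Rg(a,b)]\,dz,$$
and $\psi_j$ is supported in $\{|z|\le4\cdot2^{-j}\}$. So (2.2) and the mean value theorem give (c).

For $j=0$, (a) follows from (b) and $\|\mu\|\lesssim H$. For $j\ge1$, we use the scaled Sobolev inequality
$$|S|\sup_{S^*}|f|^2\lesssim\sum_{|\beta|\le q+m}\int_{S^*}\big|2^{-j|\beta|}\partial^\beta f\big|^2,$$
where $|\beta|$ is the order of the multi-index. Apply it to $f=\mathcal R\zeta_j$ and to the components of $2^{-j}\nabla_b\mathcal R\omega_j$, and sum over $S$.

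Each scaled derivative is a finite sum of terms $\int g_j(\Phi)\,d\lambda$. Here $g$ is a derivative of $\zeta$ or $\omega$ (possibly of order zero), and $\lambda=w\mu$ for a fixed polynomial $w(u)$. By Plancherel's theorem in $b$, it suffices to bound
$$\int_{\mathbb R^m}|\hat g(2^{-j}\xi)|^2\,\Xi(\xi)\,d\xi,\qquad\Xi(\xi):=\int_{|a|\le R+4}|\hat\lambda(A_\xi a,-\xi)|^2\,da.\tag{2.3}$$

Let $f\in L^2(\mathbb R^p)$ be supported in $\{|u|\le R+1\}$, and let $W$ be the range of $A_\xi$. Then
$$\int_{|a|\le R+4}|\hat f(A_\xi a)|^2\,da\lesssim|\xi|^{-k}\int_W|\hat f|^2\,d\mathcal H^k\lesssim|\xi|^{-k}\|f\|_2^2.\tag{2.4}$$
The first inequality is a change of variables. For the second, note that $\hat f|_W$ is the Fourier transform of the integral of $f$ along $W^\perp$, and use Plancherel and Cauchy–Schwarz.

Fix $l\ge1$. Let $h$ be the convolution of $\lambda$ with the normalised indicator of a centred cube of side $c2^{-l}$, with $c$ small. Then $|\hat\lambda|\le2|\hat h|$ at all points $(A_\xi a,-\xi)$ with $|\xi|\le2^l$ and $|a|\le R+4$. Also
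$$\|h\|_2^2\le\|h\|_\infty\|h\|_1\lesssim H\|\mu\|2^{l\gamma}.$$
Apply (2.4) to the partial Fourier transform of $h$ in $v$, and integrate in $\xi$. This gives
$$\int_{2^{l-1}<|\xi|\le2^l}\Xi\lesssim H\|\mu\|2^{-l(k-\gamma)}.$$
Trivially $\int_{|\xi|\le1}\Xi\lesssim H\|\mu\|$. Finally, $|\hat g(2^{-j}\xi)|^2\lesssim\min\{1,2^{2k(l-j)}\}$ for $|\xi|\le2^l$. Since $0<k-\gamma<2k$, summing over $l$ bounds (2.3) as required in (a). ∎

**Corollary 2.2.** Let $\mu$ be as in Lemma 2.1. Let $\nu$ be a measure on $Y$ with
$$\sum_{S\in\mathcal D_j}\nu(S)^2\lesssim2^{-j(q+m-\gamma')}\quad(j\ge0),\qquad\text{where }\eta:=k-\gamma-\gamma'>0.\tag{2.5}$$
Then, with $c_0=\min\{\eta,1\}/2$,
$$\int|F_j^\mu-F_{j-1}^\mu|\,d\nu\lesssim(H\|\mu\|)^{1/2}2^{-c_0j}.$$
In particular $F_j^\mu$ converges $\nu$-almost everywhere, and $\int\sup_jF_j^\mu\,d\nu\lesssim(H\|\mu\|)^{1/2}$.

*Proof.* Cauchy–Schwarz and (a) give $\int d_l\,d\nu\lesssim(H\|\mu\|)^{1/2}2^{-l\eta/2}$. Now use (c). ∎

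Every $(q+m-\gamma',1)$-Frostman measure satisfies the bound in (2.5).

## 3. Over-concentrated slices are rare

In this section $\mu$ is $(t,1)$-Frostman on $X$ and $\nu$ is $(t',1)$-Frostman on $Y$, where
$$t=p+m-\gamma,\qquad t'=q+m-\gamma',\qquad\gamma,\gamma'\ge0,\qquad\eta=k-\gamma-\gamma'>0 .$$
For dyadic cubes $Q\subset X$ and $S\subset Y$, put
$$F_{Q,M}(y)=\int_Q\phi_M(\Phi(x,y))\,d\mu(x),\qquad F^*_{S,M}(x)=\int_S\phi_M(\Phi(x,y))\,d\nu(y).$$
The following quantities measure the over-concentrated parts of the slices and of the dual slices:
$$\alpha_{i,M}(\Lambda)=\sum_{Q\in\mathcal D_i}\int F_{Q,M}\,\mathbf 1\{F_{Q,M}>\Lambda2^{-i(t-m)}\}\,d\nu,$$
$$\beta_{i,M}(\Lambda)=\sum_{S\in\mathcal D_i}\int F^*_{S,M}\,\mathbf 1\{F^*_{S,M}>\Lambda2^{-i(t'-m)}\}\,d\mu .$$
Let $\rho_N(\Lambda)$ be the maximum of all these numbers over $0\le i\le M\le N$. Put $\kappa=\eta/(2m)$.

**Proposition 3.1.** For every $\varepsilon>0$ we have $\rho_N(2^{\varepsilon N})\lesssim_\varepsilon2^{-\kappa\varepsilon N/2}$.

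*Proof.* We claim that there are constants $C,C_1$ such that
$$\rho_N(\Lambda)\le N^C\big(\rho_N(\Lambda^{1+\kappa})+\Lambda^{-\kappa}\big)\qquad\text{for }N\ge2,\ \Lambda\ge C_1N.\tag{3.1}$$
This suffices. Indeed, $F_{Q,M}\le2^{Mm-it}$ and $F^*_{S,M}\le2^{Mm-it'}$, so $\rho_N(\Lambda)=0$ for $\Lambda\ge2^{Nm}$. Choose $r$ with $(1+\kappa)^r\varepsilon\ge m$. For large $N$, applying (3.1) $r$ times gives $\rho_N(2^{\varepsilon N})\le rN^{Cr}2^{-\kappa\varepsilon N}$.

By symmetry, it is enough to bound $\alpha_{i,M}(\Lambda)$ by the right side of (3.1). Fix $i\le M\le N$.

*Rescaling.* For $Q\in\mathcal D_i$ with $\mu(Q)>0$, put
$$\mu_Q=2^{it}(T_Q)_\#(\mu|_Q),\qquad T'_Qy=\big(a,\,2^i\Phi(x_Q,y)\big)\quad\text{for }y=(a,b).$$
The measure $\mu_Q$ is $(t,1)$-Frostman on the unit cube. We have $\Phi(T_Qx,T'_Qy)=2^i\Phi(x,y)$, and hence
$$F_{Q,M}(y)=2^{-i(t-m)}F^{\mu_Q}_{M-i}(T'_Qy).$$

By Lemma 2.1(c), $F^{\mu_Q}_{M-i}\le CN\max_{l\le M-i}d_l^{\mu_Q}$. Put $\Lambda_1=\Lambda/(CN)$. It follows that
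$$\alpha_{i,M}(\Lambda)\le CN\sum_{l\le M-i}\Sigma_l,\qquad\Sigma_l:=\sum_{(Q,Z)}2^{-i(t-m)}\,d(Q,Z)\,\nu(Z).\tag{3.2}$$
Here $Z=(T'_Q)^{-1}(S')$ for a cube $S'\in\mathcal D_l$ in $Y_R$, and $d(Q,Z)=d_l^{\mu_Q}(S')$. The sum runs over the pairs with $d(Q,Z)>\Lambda_1$.

By Lemma 2.1(b), $d(Q,Z)\lesssim2^{lm}$. So $\Sigma_l=0$ unless
$$2^{lm}\gtrsim\Lambda/N.\tag{3.3}$$
Fix such an $l$. Call $(Q,Z)$ *light* if
$$\nu(Z)\le C_2\Lambda^{1+\kappa}2^{-im-lt'},$$
and *heavy* otherwise. The constant $C_2$ is chosen below.

*Light pairs.* For each $Q$, Lemma 2.1(a) gives
$$\sum_Zd(Q,Z)\le\Lambda_1^{-1}\sum_Zd(Q,Z)^2\lesssim\Lambda_1^{-1}\,2^{l(q+m)}\,2^{it}\mu(Q)\,2^{-l(k-\gamma)}.$$
Sum over $Q$ and use (3.3). The light pairs contribute at most a constant times
$$\Lambda_1^{-1}\Lambda^{1+\kappa}2^{-l\eta}\lesssim N\Lambda^\kappa(\Lambda/N)^{-2\kappa}=N^{1+2\kappa}\Lambda^{-\kappa}.$$

*Heavy pairs.* Pick $y_Z\in Z$ and let
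$$Q_Z=\{x\in Q:|\Phi(x,y_Z)|\le C2^{-i-l}\},$$
with $C$ as in Lemma 2.1(b). That lemma gives
$$2^{-i(t-m)}d(Q,Z)\lesssim2^{(i+l)m}\mu(Q_Z).\tag{3.4}$$

Since $T'_QZ$ is a cube of side $2^{-l}$, there is a constant $l_0\in\mathbb N$ with $|\Phi|\le2^{l_0-i-l}$ on $Q_Z\times Z$. Put $l'=l-l_0$ and $M'=i+l'$. By (3.3), $l'\ge0$ if $C_1$ is large. Thus $0\le l'\le M'\le N$, and
$$\phi_{M'}(\Phi)=2^{M'm}\quad\text{on }Q_Z\times Z.$$

The maps $(T'_Q)^{-1}$ are uniformly Lipschitz, so $\operatorname{diam}Z\lesssim2^{-l}$. Choose $S_Z\in\mathcal D_{l'}$ with $\nu(Z\cap S_Z)\gtrsim\nu(Z)$. If $C_2$ is large, heaviness gives
$$F^*_{S_Z,M'}(x)\ge2^{M'm}\nu(Z\cap S_Z)>\Lambda^{1+\kappa}2^{-l'(t'-m)}\quad\text{for all }x\in Q_Z.\tag{3.5}$$

The sets $Q_Z\times(Z\cap S_Z)$ are disjoint for distinct pairs $(Q,Z)$. By (3.4) and (3.5), the heavy pairs contribute at most a constant times
$$\sum_{(Q,Z)\text{ heavy}}\iint_{Q_Z\times(Z\cap S_Z)}\phi_{M'}(\Phi)\,d\mu\,d\nu\le\beta_{l',M'}(\Lambda^{1+\kappa}).$$
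Inserting the light and heavy bounds into (3.2) proves (3.1). ∎

## 4. Exceptional affine planes

From now on $p=k$ and $q=km$. Thus $\gamma=n-t$ and $k-\gamma=t-m$, and
$$\eta=t'-(s_0+m).$$
In each chart, the planes meeting $[0,1]^n$ have parameters in $\Omega=\mathbb I\times[-k-1,k+1]^m$.

Call a measure $\nu$ on $\Omega$ *admissible* if it is $(t',1)$-Frostman for some $t'\in(s_0+m,\,km+m]$. By Frostman's lemma, a Borel subset of $\Omega$ that is null for every admissible $\nu$ has dimension at most $s_0+m$.

**Proof of Theorem 1.4.** After rescaling, assume that $\mu$ is $(t,1)$-Frostman with support in $[0,1)^n$. Planes missing $[0,1]^n$ satisfy the conclusion trivially. Call $y\in\Omega$ *regular* if both of the following hold.

1. The limit $F_Q(y)=\lim_MF_{Q,M}(y)$ exists and is finite for every dyadic $Q\subset[0,1)^n$.
2. For each rational $\varepsilon>0$ we have $\sum_ih_{i,\varepsilon}(y)<\infty$, where
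$$h_{i,\varepsilon}=\sum_{Q\in\mathcal D_i}F_Q\,\mathbf 1\{F_Q>2\cdot2^{-i(t-m-\varepsilon)}\}.$$

The regular parameters form a Borel set. We show that it has full measure for each admissible $\nu$.

Corollary 2.2, applied to $\mu|_Q$, gives property 1 almost everywhere. It also gives $\int|F_Q-F_{Q,N}|\,d\nu\lesssim2^{-c_0N}$. For nonnegative numbers $F,F',\theta$ we have
$$F\,\mathbf 1\{F>2\theta\}\le2|F-F'|+2F'\,\mathbf 1\{F'>\theta\}.$$
Take $N=Li$, where $L$ is an integer with $c_0L\ge n+1$. Then
$$\int h_{i,\varepsilon}\,d\nu\lesssim2^{in}2^{-c_0N}+\alpha_{i,N}\big(2^{(\varepsilon/L)N}\big).$$
By Proposition 3.1 this is summable in $i$. Hence the irregular parameters have dimension at most $s_0+m$. Let $\mathcal E$ consist of the corresponding planes, over all charts.

Now let $y$ be regular and $P=P_y$. For small $\delta$ there is $M$ with $2^{-M}\sim\delta$ and $\delta^{-m}\mathbf 1_{P(\delta)}\lesssim\phi_M(\Phi(\cdot,y))$. So the masses are bounded. Moreover, every weak limit point $\lambda$ satisfies
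$$\lambda(U)\lesssim\sum_{Q\in\mathcal Q}F_Q(y)\tag{4.1}$$
whenever an open set $U$ is covered by a finite family $\mathcal Q$ of dyadic cubes.

Let $\dim Z<t-m-\varepsilon$ with $\varepsilon>0$ rational, and let $i_0\ge1$. Cover $Z$ by open cubes $U_r$ of side $2^{-i_r}$, with $i_r\ge i_0$ and $\sum_r2^{-i_r(t-m-\varepsilon)}\le1/i_0$. Each $U_r$ is covered by $2^n$ cubes of $\mathcal D_{i_r}$. Apply (4.1) to finite unions of the $U_r$, and pass to the limit:
$$\lambda\Big(\bigcup_rU_r\Big)\lesssim\frac1{i_0}+\sum_{i\ge i_0}h_{i,\varepsilon}(y).$$
Letting $i_0\to\infty$ gives $\lambda(Z)=0$. The last assertion of the theorem follows because $\lambda$ is supported on $P\cap\operatorname{spt}\mu$. ∎

For the equality statements we also need an upper bound on slices. Planar estimates of this type are known; see [DOW].

**Lemma 4.1.** If $K\subset\mathbb R^n$ and $\dim K\le t$, then $\{P:\dim K\cap P>t-m\}$ lies in a Borel set of dimension at most $s_0+m$.

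*Proof.* We may assume $t<n$ and $K\subset[0,1)^n$. Fix $\tau\in(t,n)$ and $r\in\mathbb N$. Cover $K$ by dyadic cubes $Q'\subset[0,1)^n$ with $\sum\ell(Q')^\tau\le4^{-r}$, and put $\lambda=\sum\ell(Q')^{\tau-n}\mathcal L^n|_{Q'}$.

Let $\mathcal Q_r$ consist of the maximal dyadic cubes $Q\subset[0,1)^n$ with $\lambda(Q)\ge\ell(Q)^\tau$. They are disjoint and cover $K$. Moreover,
$$\sum_{Q\in\mathcal Q_r}\ell(Q)^\tau\le4^{-r},\qquad\sum_{Q\in\mathcal Q_r,\ Q\subset Q_0}\ell(Q)^\tau\le\ell(Q_0)^\tau\quad\text{for all dyadic }Q_0 .$$

Put $\mu_r=\sum_{Q\in\mathcal Q_r}\ell(Q)^{\tau-n}\mathcal L^n|_{3Q}$, so that $\|\mu_r\|\lesssim4^{-r}$. By the second inequality above, cubes with $\ell(Q)\le\ell(Q_0)$ contribute $O(\ell(Q_0)^\tau)$ to $\mu_r(Q_0)$. The cubes of each larger side length $\ell$ contribute $O(\ell^{\tau-n}\ell(Q_0)^n)$. Thus $\mu_r$ is $(\tau,C)$-Frostman, and hence $(t,C)$-Frostman.

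If $y\in\Omega$ and $P_y$ meets $Q$, then $\liminf_M\int_{3Q}\phi_M(\Phi(x,y))\,dx\gtrsim\ell(Q)^k$. Therefore
$$\mathcal H^{\tau-m}_\infty(K\cap P_y)\lesssim\sum_{Q\in\mathcal Q_r,\ Q\cap P_y\ne\emptyset}\ell(Q)^{\tau-m}\lesssim f_r(y):=\sup_MF_M^{\mu_r}(y).$$
By Corollary 2.2, $\int f_r\,d\nu\lesssim2^{-r}$ for admissible $\nu$. So the Borel set $\{y\in\Omega:\inf_rf_r(y)>0\}$ has dimension at most $s_0+m$. Take the union over the charts and over a sequence $\tau\downarrow t$. ∎

## 5. Proof of Theorem 1.5

Work in one chart. The plane through $x=(u,v)$ with slope $a\in\mathbb I$ has parameter $y(x,a)=(a,au-v)$. With $\pi_a(u,v)=v-au$, we have
$$\Phi(x',y(x,a))=\pi_a(x'-x).$$

The *$\lambda$-cost* of a family of sets $E_x\subset\mathbb I$ is $\int^*\mathcal H^s_\infty(E_x)\,d\lambda(x)$. Cost is countably subadditive. To *discard* a Borel set of points means to put $E_x=\mathbb I$ on it. This costs at most a constant times its measure.

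**Lemma 5.1.** Let $m<\tau\le n$ satisfy $\eta_1:=s-(km+m-\tau)>0$, and put $c_1=\min\{\eta_1,1\}/4$. Let $\lambda$ be $(\tau,H)$-Frostman on $[0,1)^n$ with $\|\lambda\|\le1$, and let $\Lambda\ge1$. There is a family $(E_x)$ of $\lambda$-cost $O(H/\Lambda)$ such that for $a\in\mathbb I\setminus E_x$ and $y=y(x,a)$,
$$F_j^\lambda(y)\lesssim\Lambda,\qquad|F^\lambda_j(y)-F^\lambda_{j'}(y)|\lesssim\Lambda2^{-c_1j'}\qquad(j\ge j'\ge0).$$

*Proof.* Put $\theta_j=\Lambda2^{-c_1j}$ and
$$E_x=\{a\in\mathbb I:d_j^\lambda(y(x,a))>\theta_j\text{ for some }j\}.$$
Lemma 2.1(c) gives both inequalities for $a\notin E_x$.

To bound the cost, we stop at the first bad scale. Let $\mathcal S_j$ consist of the cubes $S\in\mathcal D_j$ on which $d_j>\theta_j$ but $d_l\le\theta_l$ for all $l<j$. By Lemma 2.1(a),
$$\#\mathcal S_j\lesssim H\theta_j^{-2}\,2^{j(km+m)}\,2^{-j(\tau-m)}.$$

Fix $S\in\mathcal S_j$ and $y_S\in S$. The set $\{a:y(x,a)\in S\}$ has diameter $O(2^{-j})$. It is empty unless $|\Phi(x,y_S)|\le2^{j_0-j}$, where $j_0\ge1$ is an integer constant. If $j\ge j_0$, then (2.1), Lemma 2.1(c) and the definition of $\mathcal S_j$ give
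$$\lambda[y_S,2^{j_0-j}]\lesssim2^{-jm}\sum_{l\le j-j_0}\theta_l\lesssim\Lambda2^{-jm}.$$
For $j<j_0$ the same bound is trivial. So the cost is at most a constant times
$$\sum_j2^{-js}\,\Lambda2^{-jm}\,\#\mathcal S_j\lesssim\frac H\Lambda\sum_j2^{j(2c_1-\eta_1)}\lesssim\frac H\Lambda.\qquad∎$$

Lemma 5.1 with $\lambda=\mu$ and $\tau=t$ handles the upper bound in the definition of $\mathcal P_\Lambda$. For the lower bound we prove the following.

**Claim.** If $J$ is a large integer and $H\le2^J$, there is a family $(E_x)$ of $\mu$-cost $O(2^{-cJ})$ such that
$$\mu[y(x,a),\delta]\ge2^{-CJ}\delta^m\quad\text{for all }a\in\mathbb I\setminus E_x\text{ and }0<\delta\le1.\tag{5.1}$$

Theorem 1.5 follows by taking $J$ to be the integer part of a small multiple of $\log\Lambda$. If $\Lambda$ is bounded or $H>2^J$, the theorem is trivial after adjusting $c$ and $C$, since $H\ge1$.

*Proof of the Claim.* Fix $\tau\in(m,t)$ with $s>km+m-\tau$, and let $c_1$ be as in Lemma 5.1. Put
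$$\theta=2^{-c_1J/4},\qquad L=\Big\lceil\frac{4(km+1)}{c_1}\Big\rceil,\qquad D=\Big\lceil\frac{n+2}{t-\tau}\Big\rceil,\qquad I=(2D)^LJ .$$
Thus $I\lesssim J$. Let $Q_i(x)$ be the cube of $\mathcal D_i$ containing $x$.

**Step 1: good scales.** Say that $i$ is *good for $x$* if $\mu(Q_i(x))>0$ and
$$\mu(Q_{i+l}(x))\le2^{-l\tau}\mu(Q_i(x))\quad\text{for all }l\ge0 .$$
Discard the points with $\mu(Q_i(x))<2^{-(n+1)i}$ for some $i\ge J$. They have measure at most $2^{1-J}$.

Let $x$ be a remaining point and let $i\ge J$. The numbers
$$w_l=2^{l\tau}\mu(Q_l(x))\le2^{J-l(t-\tau)}$$
tend to zero, so they attain their maximum over $l\ge i$ at some $i'$. This $i'$ is good for $x$. Moreover
$$2^{-(n+1)i}\le w_i\le w_{i'}\le2^{i-i'(t-\tau)},$$
so $i'\le Di$. Repeating this argument, we find good indices for $x$ with
$$J\le i_1<\dots<i_L\le I,\qquad i_{r+1}\ge i_r+J.\tag{5.2}$$

**Step 2: stability at every good scale.** Let $J\le i\le I$, and let $Q\in\mathcal D_i$ have $\mu(Q)>0$. Put
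$$\Gamma_Q=\{x\in Q:i\text{ is good for }x\},\qquad\lambda_Q=\mu(Q)^{-1}(T_Q)_\#(\mu|_{\Gamma_Q}).$$
By the definition of goodness, $\lambda_Q$ is $(\tau,1)$-Frostman.

Apply Lemma 5.1 to $\lambda_Q$ with $\Lambda=\theta^{-1}$. For $x\in\Gamma_Q$, add to $E_x$ the exceptional set that the lemma assigns to $T_Qx$. This costs $O(\theta\mu(Q))$ for each $Q$, and $O(I\theta)$ in total.

Call a cube $Q'\in\mathcal D_{i+J}$ inside $Q$ *dense* if $\mu(\Gamma_Q\cap Q')\ge\theta\mu(Q')$. For every $Q$, discard the points of $\Gamma_Q$ that lie in cubes which are not dense. Their total measure is at most $I\theta$.

**Step 3: an initial estimate for all directions at once.** Let $\mathcal N=2^{-J}\mathbb Z^{m\times k}\cap\mathbb I$, and fix $a_0\in\mathcal N$. For $Q$ as in Step 2, sort the cubes $Q'\in\mathcal D_{i+J}$ inside $Q$ into classes. The class of $Q'$ is determined by the dyadic $2^{-J}$-cube of $\mathbb R^m$ that contains $\pi_{a_0}(T_Qx_{Q'})$. There are $O(2^{Jm})$ classes.

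Call a class *poor* if its union $U$ satisfies
$$\mu(\Gamma_Q\cap U)<\theta^22^{-Jm}\mu(Q).$$
Let $W_i(a_0)$ be the union, over all $Q\in\mathcal D_i$, of the dense cubes in poor classes. Then
$$\mu(W_i(a_0)\cap Q)\le C\theta\,\mu(Q)\quad\text{for every }Q\in\mathcal D_i.\tag{5.3}$$

Let $i_1,\dots,i_L$ be any integers satisfying (5.2). The set $W_{i_1}(a_0)\cap\dots\cap W_{i_{r-1}}(a_0)$ is a union of cubes of $\mathcal D_{i_r}$. So (5.3) can be iterated:
$$\mu\Big(\bigcap_{r=1}^LW_{i_r}(a_0)\Big)\le(C\theta)^L .$$
Discard these intersections for all $a_0\in\mathcal N$ and all such tuples. By the choice of $L$, their total measure is
$$\lesssim2^{Jkm}I^L(C\theta)^L\lesssim J^L2^{-J}.$$
The total cost of Steps 1–3 is $O(2^{-cJ})$.

**Step 4: conclusion.** Let $a\in\mathbb I\setminus E_x$, and choose $a_0\in\mathcal N$ with $|a-a_0|\le2^{-J}$. By Steps 1 and 3, some $i\in[J,I]$ is good for $x$ and satisfies $x\notin W_i(a_0)$. Put $Q=Q_i(x)$. By Step 2 the cube $Q_{i+J}(x)$ is dense, so its class is not poor.

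All points $x'$ in that class satisfy $|\pi_a(T_Qx'-T_Qx)|\le2^{j_1-J}$, where $j_1\in\mathbb N$ is a constant. With $y'=y(T_Qx,a)$, this gives
$$F^{\lambda_Q}_{J-j_1}(y')\gtrsim\theta^2 .$$
By Step 2, for all $j\ge J-j_1$,
$$\big|F_j^{\lambda_Q}(y')-F^{\lambda_Q}_{J-j_1}(y')\big|\lesssim\theta^{-1}2^{-c_1J}=\theta^3 .$$
Since $J$ is large, $F_j^{\lambda_Q}(y')\gtrsim\theta^2$ for all $j\ge J$. Undoing the rescaling, we get
$$\mu[y(x,a),2^{1-i-j}]\gtrsim\theta^22^{-jm}\mu(Q)\ge\theta^22^{-(n+1)I}2^{-jm}.$$

Given $\delta\in(0,1]$, take the least $j\ge J$ with $2^{1-j}\le\delta$. Then $2^{-j}\ge2^{-J}\delta$, and (5.1) follows. ∎

## 6. The slicing theorems

**Lemma 6.1.** Let $\mu$ be a compactly supported $t$-Frostman measure, and let $\mathcal E\subset\mathbb A$ have dimension at most $s_0+m$. For $\mu$-almost every $x$, all $V$ outside a set of dimension at most $s_0$ satisfy
$$x+V\notin\mathcal E\qquad\text{and}\qquad\inf_{0<\delta\le1}\delta^{-m}\mu\big((x+V)(\delta)\big)>0 .$$

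*Proof.* We may assume that $\mu$ is a probability measure on $[0,1)^n$. Fix $s>s_0$. By Theorem 1.5, for almost every $x$ we have $x+V\in\bigcup_{\Lambda\in\mathbb N}\mathcal P_\Lambda$ for $\mathcal H^s$ almost every $V$.

Fix $\Lambda$ and a small $\varepsilon>0$. Cover $\mathcal E\cap\mathcal P_\Lambda$ by balls $B(P_i,r_i)$ with $P_i\in\mathcal P_\Lambda$ and $\sum r_i^{s+m}<\varepsilon$. The set $\{V:x+V\in B(P_i,r_i)\}$ has diameter $O(r_i)$, and it is empty unless $x\in P_i(Cr_i)$. Hence
$$\int^*\mathcal H^s_\infty\big(\{V:x+V\in\mathcal E\cap\mathcal P_\Lambda\}\big)\,d\mu(x)\lesssim\sum_ir_i^s\,\mu(P_i(Cr_i))\lesssim\Lambda\varepsilon .$$
Let $\varepsilon\to0$. Then take the union over $\Lambda\in\mathbb N$, and let $s\downarrow s_0$ along a sequence. ∎

**Proof of Theorem 1.1.** We begin with (ii). By the upper density theorem and inner regularity, $K$ is, up to an $\mathcal H^t$-null set, a countable union of compact sets $K_i\subset K$ for which $\mathcal H^t|_{K_i}$ is $t$-Frostman. Apply Lemma 6.1 to each of these measures, with $\mathcal E$ the union of the exceptional sets from Theorem 1.4 and Lemma 4.1. This proves (ii).

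For (i), let
$$W=\{(x,V)\in K\times\mathbb G:\dim K\cap(x+V)<t-m\}.$$
Since $K$ is compact, $P\mapsto\mathcal H^r_\infty(K\cap P)$ is upper semicontinuous for each $r>0$. So $W$ is Borel.

Fix $s>s_0$ and put $X_s=\{x:\mathcal H^s(W_x)>0\}$. Let $\mathcal M$ be the weakly compact set of measures on $\mathbb G$ that give mass at most $r^s$ to every open ball of radius $r$. By Frostman's lemma, $X_s$ is the projection of the Borel set
$$\{(x,\sigma)\in K\times\mathcal M:\sigma(W_x)>0\}.$$
Thus $X_s$ is analytic.

If $\mathcal H^t(X_s)>0$, there is a nonzero $t$-Frostman measure $\mu$ with compact support in $X_s\subset K$. Theorem 1.4 and Lemma 6.1 then give $\dim W_x\le s_0$ for $\mu$-almost every $x$, a contradiction. Let $s\downarrow s_0$ along a sequence. ∎

**The upper bound in Corollary 1.3.** Suppose an $s$-Nikodým set has dimension greater than $km+m-s$. Then it has a compact subset $K$ with $\mathcal H^t(K)>0$ for some $t>km+m-s\ge m$. For this $t$ we have $s_0<s$, which contradicts Theorem 1.1(i). ∎

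**Proof of Corollary 1.6.** Take a nonzero $t$-Frostman measure $\mu$ with compact support in $K$. Let $\mathcal E$ be the union of the Borel exceptional sets from Theorem 1.4 and Lemma 4.1. Put
$$\mathcal P=\Big\{P\notin\mathcal E:\limsup_j2^{jm}\mu(P(2^{-j}))>0\Big\}.$$
Every $P\in\mathcal P$ meets $K$ in dimension $t-m$. So $Z(K)$ lies in the Borel set
$$Z'=\{x:\gamma_{n,k}\{V:x+V\in\mathcal P\}=0\}.$$

Suppose the corollary fails. If $t\le2m$, then $Z'$ carries a compactly supported probability measure $\lambda$ with finite $\sigma$-energy, for some $\sigma\in(2m-t,m)$. If $t>2m$, let $\lambda$ be a point mass in $Z'$ and put $\sigma=0$. Let $\nu$ be the image of $\lambda\times\gamma_{n,k}$ under $(x,V)\mapsto x+V$. Then $\nu(\mathcal P)=0$.

We use the standard estimate
$$\gamma_{n,k}\{V:\operatorname{dist}(z,V)\le r\}\sim\min\{1,r/|z|\}^m.\tag{6.1}$$
Its upper bound gives
$$(\nu\times\nu)\{d(P,P')\le r\}\lesssim r^{km}\iint\min\Big\{1,\frac r{|x-x'|}\Big\}^m\,d\lambda\,d\lambda\lesssim r^{km+\sigma}.$$
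So $\nu$ has finite energy of every order below $km+\sigma$. Since $km+\sigma>s_0+m$, we get $\nu(\mathcal E)=0$.

The same estimate verifies (2.5) in each chart, for a suitable $R$. By Corollary 2.2, $\sup_j2^{jm}\mu(P(2^{-j}))$ is $\nu$-integrable. On the other hand, Fubini's theorem and the lower bound in (6.1) give
$$\int2^{jm}\mu(P(2^{-j}))\,d\nu(P)\ge c>0\quad\text{for all }j.$$
By dominated convergence, the integrand cannot tend to zero almost everywhere. Hence $\nu(\mathcal P)>0$, a contradiction. ∎

## 7. Sharp examples

**Proof of Theorem 1.2.** We first construct a set $K_0\subset\mathbb R^k\times\mathbb R$ on which $(u,v)\mapsto v-a\cdot u$ is injective for many $a$. The digits of $u$ will be recorded at sparse positions in $v$, where subtracting $a\cdot u$ cannot erase them.

Put $\varrho=(t-m)/k\in(0,1]$. Fix an integer $g$ with $2k2^{-g}\le1/16$, and set
$$N_j=(j+g)!\quad(j\ge0),\qquad p_j=\min\{N_j,\ \lceil\varrho N_j\rceil+2N_{j-1}\}\quad(j\ge1).$$
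Define two compact subsets of $[0,1]$ by their binary digits:

- $U$ consists of the numbers whose digits vanish at all positions in $\bigcup_j(p_j,\,N_j+g]$;
- $\Theta$ consists of the numbers whose digits vanish at all positions in $\bigcup_j(N_j-p_j,\,N_j+g]$.

Fix $j\ge1$. Each element of $U$ exceeds a multiple of $2^{-p_j}$ by at most $2^{-N_j-g}$. Each element of $\Theta$ exceeds a multiple of $2^{p_j-N_j}$ by at most the same amount. Therefore
$$2^{N_j}\,a\cdot u\in\mathbb Z+[0,\tfrac1{16}]\qquad\text{for }a\in\Theta^k,\ u\in U^k.\tag{7.1}$$

Let $e_1(u),e_2(u),\dots$ list all binary digits of the $k$ coordinates of $u\in U^k$, in a fixed order. Let $K_0$ consist of the points $(u,v)\in U^k\times[0,1]$ such that, for every $j\ge1$, the digits of $v$ at positions $N_j+1,N_j+2,N_j+3$ are $e_j(u),0,0$.

All these expansions contain infinitely many zeros, so they are unambiguous. The set $K_0$ is compact, being a continuous image of a closed set of digit sequences.

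*Injectivity.* For $(u,v)\in K_0$ and $a\in\Theta^k$, (7.1) gives
$$2^{N_j}(v-a\cdot u)\in\mathbb Z+\tfrac12e_j(u)+[-\tfrac1{16},\tfrac18].$$
So $v-a\cdot u$ determines every $e_j(u)$. It therefore determines $u$, and then $v$.

*Size when $\varrho<1$.* Let $f(l)$ be the number of unrestricted positions up to $l$ in the definition of $U$. For large $j$,
$$f(N_j+g)\ge p_j-N_{j-1}-g\ge\varrho(N_j+g)+N_{j-1}-2g .$$
On $[N_j+g,\,N_{j+1}+g]$ the function $f(l)-\varrho l$ first increases and then decreases. Hence it is at least $N_{j-1}-2g$ there.

Choose the free digits of $u$ and $v$ independently and uniformly. For large $j$ and $l$ in the interval above, the resulting measure on $K_0$ gives each cube of $\mathcal D_l$ mass at most
$$2^{-kf(l)-l+3(j+1)}\le2^{-l(k\varrho+1)}.$$
So $K_0$ carries a $(k\varrho+1)$-Frostman probability measure.

Since $p_j/N_j\to\varrho$ and $N_{j-1}/N_j\to0$, at most $(\varrho+o(1))l$ of the first $l$ positions are restricted in $\Theta$. The same random choice of digits gives $\dim\Theta^k\ge k(1-\varrho)$.

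*Size when $\varrho=1$.* Now $p_j=N_j$, so only $o(l)$ of the first $l$ digits of each coordinate are restricted in $K_0$. Thus $\dim K_0=k+1$. Also $\Theta=\{0\}$.

*Passing to $\mathbb R^n$.* Let $K=K_0\times[0,1]^{m-1}$. Let $E$ consist of the graphs of the $m\times k$ matrices with first row in $\Theta^k$ and all other entries in $[0,1]$.

For such a matrix $a$ and $(u,v)\in K$, the first coordinate of $v-au$ determines $u$. So $\pi_a$ is injective on $K$, and each translate of the graph of $a$ meets $K$ at most once. Moreover,
$$\dim K\ge k\varrho+m=t,\qquad\dim E\ge k(1-\varrho)+k(m-1)=s_0 .$$
The upper bound in Corollary 1.3 gives $\dim K+\dim E\le km+m$, so both inequalities are equalities. If $t<n$, then $\mathcal H^t(K)>0$, and we may pass to a compact subset of positive and finite measure. ∎

**Completion of Corollary 1.3.** For $s<km$, apply Theorem 1.2 with $t=\min\{n,km+m-s\}$, for which $s_0\ge s$. For $s=km$, take an $m$-dimensional cube. ∎
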